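\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\MC}{MC}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
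\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\q}{\mathfrak q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the motives of rigid local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golfieri Madriaga, Pacetti and Rodriguez-Villegas established most of the
expected properties of hypergeometric motives of rank $2$. We treat all
quasi-unipotent rigid local systems on the projective line, of any rank and
with any number of singular points. Each one comes from a Chow motive whose
Frobenius traces are explicit character sums. Under a parity condition, which
holds for hypergeometric systems and in odd rank, this motive descends to the
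field of moduli and has coefficients in it. Without the condition descent can
fail, and we determine exactly the number fields over which a motive in the
sense of Andr\'e exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The local system of Gauss' series ${}_2F_1$ is determined by its three local
monodromies. This property, \emph{rigidity}, goes back to Riemann. It is shared
by the series ${}_nF_{n-1}$, by the Jordan--Pochhammer equations and by
infinitely many other families, classified by Katz in \cite{Ka}.

Fix a number field $k\subset\CC$ and a finite set $S\subset\PP^1(k)$ containing
$0,1,\infty$. Put $U=\PP^1\setminus S$, and use the local parameters $t_s=t-s$
and $t_\infty=1/t$. Throughout the article
\[
\rho:\pi_1(U(\CC))\to\GL_n(\CC),\qquad n\ge2,
\]
is an irreducible representation with local monodromies $T_s$, $s\in S$. We
assume that $\rho$ is rigid, i.e. determined by the conjugacy classes of the
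$T_s$, and that the eigenvalues of the $T_s$ are $N$-th roots of unity. Let
$\zeta=e^{2\pi i/N}$ and $F=\Q(\zeta)$. Let $H\subseteq\Gal(F/\Q)$ be the
subgroup that preserves the Jordan form of every $T_s$, and let $K=F^H$. By
rigidity, $K$ is the field generated by the traces of $\rho$.

The hypergeometric case is the one where $k=\Q$, $S=\{0,1,\infty\}$ and $T_1$
is a pseudo-reflection. For it, Golfieri Madriaga, Pacetti and
Rodriguez-Villegas \cite{GPV} list five expected properties of the associated
motive: (i) a model over $K(z)$, (ii) coefficient field $K$ at generic
specializations, (iii) good reduction, (iv) a character sum for the trace of
Frobenius, and (v) a description of tame inertia. They prove (iii)--(v) for
$n=2$. Their main descent theorem gives (i), and one inclusion in (ii), for
rank two parameters $(a,b),(c,d)$ with $a+b,c+d\in\Z$ whose Euler curve is
irreducible.

We show that these properties need neither rank two nor the hypergeometric
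shape of the monodromy. They depend only on rigidity and on a parity.

\begin{definition}\label{def:adm}
A field $K'$ with $K\subseteq K'\subseteq F$ is \emph{admissible} if
$\dim\ker h(T_s)$ is odd for some $s\in S$ and some polynomial $h\in K'[X]$.
\end{definition}

The field $F$ is always admissible (Lemma~\ref{lem:gcd}). The field $K$ is
admissible if $n$ is odd (take a characteristic polynomial for $h$), and also
if $n$ is even and some $T_s$ is a pseudo-reflection (take $h=X-1$). So $K$ is
admissible for \emph{every} hypergeometric system.

Call a prime $\q$ of a number field containing $k$ \emph{good} if $\q\nmid N$
and the points of $S$ stay distinct modulo $\q$. Frobenius elements are always
geometric.

\begin{mainthm}\label{thm:A}
Let $K'$ be admissible. There is a motive $M$ over $U_{kK'}$ with coefficients
in $K'$, whose fibre $M_\xi$ at every point $\xi$ (the generic one included) is
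a Chow motive, with the following properties.
\begin{enumerate}[\rm(i)]
\item The cohomology of $M$ is concentrated in one degree, where it is a local
system with monodromy $\rho$.
\end{enumerate}
Let $L\supseteq kK'$ be a number field, $\xi\in U(L)$, and $\q\nmid\ell$ a good
prime of $L$.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{1}
\item If $K'=K$, the Frobenius traces of $M_\xi$ at almost all primes lie in
$K$. They generate $K$ for $\xi$ outside a thin subset of $U(L)$.
\item If $\xi$ is not congruent modulo $\q$ to a point of $S$, the $\ell$-adic
realizations of $M_\xi$ are unramified at $\q$.
\item If moreover $F\subseteq L$, the trace of $\Frob_\q$ on $M_\xi$ is the
character sum $H_\q(\rho\,|\,\xi)$ of Definition~\ref{def:sum}.
\item If $\nu=v_\q(t_s(\xi))>0$ for some $s\in S$, then inertia at $\q$ acts
through its tame quotient, and a generator acts by a conjugate of $T_s^\nu$.
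\end{enumerate}
\end{mainthm}

When $K$ is not admissible, a model over the field of moduli $kK$ may or may
not exist. The second result decides this for every $\rho$ and every base
field. An irreducible representation with real character is called \emph{real}
if it is conjugate into $\GL_n(\mathbb R)$, and \emph{quaternionic} otherwise.

\begin{mainthm}\label{thm:B}
Let $L\subset\CC$ be a number field containing $k$. There is a pure motive over
$L(z)$ in the sense of Andr\'e, with coefficients in some number field and with
monodromy $\rho$, if and only if $K\subseteq L$ and at least one of the
following holds:
\begin{enumerate}[\rm(1)]
\item $L$ contains a CM field;
\item the Galois conjugates of $\rho$ are all real, or all quaternionic.
\end{enumerate}
\end{mainthm}

\begin{example}
Let $T_0,T_1,T_\infty\in\mathrm{SL}_2(\CC)$ have product $1$ and traces $0$,
$1$, $2\cos(\pi/7)$. They lift the triangle group $(2,3,7)$, and
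$K=\Q(\cos(\pi/7))$. The representation $\rho$ is conjugate into
$\mathrm{SL}_2(\mathbb R)$, and its two other conjugates into $\mathrm{SU}(2)$.
So $\rho$ has no motive over $L(z)$ for any totally real $L$. In particular
admissibility cannot be dropped from Theorem~\ref{thm:A}, even in rank two.
\end{example}

The congruences of \cite{GPV} extend as well. The \emph{layers} of $\rho$,
defined in \S\ref{sec:bundles}, are its local eigenvalues with multiplicities
that record the Jordan forms.

\begin{mainthm}\label{thm:C}
Let $\rho,\rho'$ be as above, with the same $S$ and $N$, and let $p$ be a
prime. Suppose that their layers at each point can be matched so that the
multiplicities agree and the quotients of the eigenvalues have $p$-power order.
Then their motives over $U_{kF}$ can be chosen so that all the traces in
Theorem~\ref{thm:A}\,{\rm(iv)} are congruent modulo every prime of $F$ above $p$.
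\end{mainthm}

Katz \cite[Chapter 8]{Ka} realized every such $\rho$ over $kF(z)$ as a weight
graded piece of the cohomology of an open variety. This gives a motive in
Andr\'e's sense (see \cite{DR}), but it provides neither an algebraic projector
nor a smaller field. F{\ae}rgeman \cite{Fa} proved that rigid $G$-local systems
on curves are of geometric origin, using Hecke eigensheaves. Geometric models
for hypergeometric parameters of any rank are given in \cite{BCM,KV,Ab}. That
$\rho$ itself need not be defined over $K$ is discussed in \cite{RV}.

Our proof of Theorem~\ref{thm:A} replaces Euler's curve by a cyclic cover of a
variety of Hecke modifications of one parabolic bundle. The principle that a
unique ``relevant'' bundle forces purity comes from the rigid automorphic forms
of Heinloth, Ng\^o and Yun \cite{HNY,Yu}, applied to hypergeometric sheaves by
Kamgarpour and Yi \cite{KY}. The uniqueness we need follows from theorems of
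Crawley-Boevey. For the descent we write the motive as the trace of a Hecke
operator against a character sheaf, on which the Galois group acts through a
Weyl group. The obstruction in Theorem~\ref{thm:B} is the one familiar from
Shimura curves; Patrikis \cite{Pa} studies it for lifts of Galois
representations.

The article is divided as follows. In \S\ref{sec:bundles} we find the relevant
bundle, and in \S\ref{sec:euler} we define the Euler variety and its character
sum. Section~\ref{sec:trace} identifies the sum with a trace of Frobenius, and
\S\ref{sec:motive} proves that the variety yields a Chow motive.
Section~\ref{sec:descent} contains the descent and the proof of
Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and \ref{thm:C} are proved in
\S\ref{sec:fields} and \S\ref{sec:cong}.

Two questions remain when $L$ contains no admissible field. We do not prove
that the motive of Theorem~\ref{thm:B} is then cut out by algebraic cycles, and
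we do not determine its smallest field of coefficients.

\section{Rigid local systems and parabolic bundles}\label{sec:bundles}

A \emph{layer} at $s\in S$ is a triple $b=(s,\lambda,r)$, $r\ge1$, whose
\emph{multiplicity}
\[
m_b=\dim\ker(T_s-\lambda)^r/\ker(T_s-\lambda)^{r-1}
\]
is positive. Thus $m_b$ counts the Jordan blocks of $T_s$ with eigenvalue
$\lambda$ and size at least $r$. Write $\lambda=\zeta^{a_b}$ with
$0\le a_b<N$. The multiplicities at each point add up to $n$, and
\begin{equation}\label{eq:rigid}
\sum_b a_bm_b\equiv0\bmod N,\qquad \sum_b m_b^2=(|S|-2)n^2+2 .
\end{equation}
The first relation says $\prod\det T_s=1$. The second is the numerical
criterion for rigidity \cite[Theorem 1.1.2]{Ka}.

\begin{lemma}\label{lem:gcd}
Let $K\subseteq K'\subseteq F$. For an orbit $o$ of $\Gal(F/K')$ on the layers
put $n_o=\sum_{b\in o}m_b$. Then $K'$ is admissible if and only if
$\gcd_o(n_o)=1$. Moreover $\gcd_b(m_b)=1$, so $F$ is admissible.
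\end{lemma}

\begin{proof}
Since $m_b$ is constant on orbits, $\gcd(n_o)$ divides $n$ and $\sum m_b^2$. So
it divides $2$ by \eqref{eq:rigid}. Each $\dim\ker h(T_s)$ with $h\in K'[X]$ is
a sum of some $n_o$, and each $n_o$ is a difference of two such dimensions.
This proves the first claim. Finally, $\gcd(m_b)^2$ divides $2$.
\end{proof}

Let $\kappa$ be an extension of $k$, or of the residue field of a good prime.
Choose an ordering of the layers at each point. A \emph{parabolic bundle} of
type $m'=(m'_b)$ is a vector bundle $\E$ on $\PP^1_\kappa$ with an increasing
flag in each fibre $\E_s$, $s\in S$. The graded pieces $\gr_b\E$ are indexed by
the layers at $s$, in the chosen order, and have dimensions $m'_b\ge0$. The
type is $m=(m_b)$ unless stated otherwise. Put $a(m')=\sum a_bm'_b$ and
\[
\Theta(\E)=\bigotimes_b(\det\gr_b\E)^{\otimes a_b},
\]
and let $\theta$ be the character by which $\Aut(\E)$ acts on this line.

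\begin{definition}
A parabolic bundle is \emph{relevant} if the type $m'$ of each of its direct
summands over $\overline\kappa$ satisfies $a(m')\equiv0\bmod N$.
\end{definition}

If $\E$ is not relevant, scaling a suitable summand gives, over
$\overline\kappa$, a cocharacter
\begin{equation}\label{eq:cochar}
\nu:\Gm\to\Aut(\E),\qquad \theta(\nu(u))=u^r,\quad r\not\equiv0\bmod N .
\end{equation}

Types are elements of the root lattice of a star-shaped graph \cite[\S1]{CB1}.
Reordering the layers acts through the Weyl group, so being a root, or a real
root, does not depend on the ordering. The positive roots are the roots of
positive rank and the vectors $\mathbf e_b-\mathbf e_{b'}$, where $b$ lies
below $b'$ at the same point. We use two results of Crawley-Boevey.

\begin{theorem}\label{thm:CB}
\begin{enumerate}[\rm(1)]
\item \cite[Corollary to Theorem 1]{CB2} Over an algebraically closed field, an
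indecomposable parabolic bundle of type $m'$ and given degree exists if and
only if $m'$ is a root of positive rank. It is unique if the root is real.
\item \cite[Theorem 1.5]{CB1} Order the layers so that $(s,\lambda,r+1)$ lies
below $(s,\lambda,r)$. Then $m$ is a real root, and it is not a sum of two or
more positive roots $m'$ with $a(m')\equiv0\bmod N$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:relevant}
Let $\kappa$ be perfect, and fix any ordering and any degree.
\begin{enumerate}[\rm(1)]
\item There is exactly one relevant bundle over $\kappa$, up to isomorphism. It
is absolutely indecomposable, so its automorphism group is the product of the
scalars and a connected unipotent group.
\item Let $b\ne b'$ be layers with the same point and eigenvalue, and with
$m_b\le m_{b'}$. Then no bundle of type $m-\mathbf e_b+\mathbf e_{b'}$ is
relevant.
\end{enumerate}
\end{proposition}

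\begin{proof}
Assume first that $\kappa$ is algebraically closed. By
Theorem~\ref{thm:CB}(1), the indecomposable summands of a relevant bundle
express its type as a sum of roots $m'$ of positive rank with $a(m')\equiv0$.
By Theorem~\ref{thm:CB}(2) and \eqref{eq:rigid}, a bundle of type $m$ is then
relevant if and only if it is indecomposable. This gives (1). In (2) we may
assume that $b$ lies below $b'$ in the ordering of Theorem~\ref{thm:CB}(2),
after exchanging their names if $m_b=m_{b'}$. Adding the positive root
$\mathbf e_b-\mathbf e_{b'}$ to the types of the summands of a relevant bundle
would give a forbidden decomposition of $m$.

Now let $\kappa$ be perfect, and let $\E$ be the relevant bundle over
$\overline\kappa$. It is isomorphic to its Galois conjugates. Restrict scalars
from a finite extension over which $\E$ is defined, and take an indecomposable
summand $X$. Then $X_{\overline\kappa}\simeq\E^r$, and $\End(X)$ modulo its
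radical is a division algebra of dimension $r^2$. This algebra lifts to
$\End(X)$ by Wedderburn's principal theorem, so it acts on $\gr_bX$, which has
dimension $rm_b$. Hence $r$ divides every $m_b$, and $r=1$. Uniqueness is the
Noether--Deuring theorem.
\end{proof}

\section{The Euler variety}\label{sec:euler}

We use two kinds of modifications $\E'\subset\E$ of a parabolic bundle. Both
preserve the type and the ordering, and both come with identifications
$\gr_b\E'=\gr_b\E$ for all $b$.

A \emph{modification at $z\in U$} is $\E'=\ker(\E\to\E_z/W)$ for a hyperplane
$W\subset\E_z$, with the same flags.

A \emph{cut} consists of a point $s\in S$ and a division of its ordered layers
into a lower and an upper segment. It determines a member $W$ of the flag of
$\E_s$. Its \emph{length} is $d=\dim\E_s/W$. For $\E'=\ker(\E\to\E_s/W)$ there
is an exact sequence
\begin{equation}\label{eq:split}
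0\to\E_s/W\xrightarrow{\ t_s\ }\E'_s\to W\to0 .
\end{equation}
A \emph{modification at the cut} is a splitting of \eqref{eq:split}. The flag
of $\E'_s=W\oplus\E_s/W$ begins with the flag of $W$ and continues with that of
$\E_s/W$. For $W=0$ the only modification is $\E(-s)$.

Fix an admissible field $K'$, and order the layers so that each orbit of
$\Gal(F/K')$ is a segment. By Lemma~\ref{lem:gcd}, the lengths of the cuts that
divide no orbit generate $\Z/n$. So we can fix a list of such cuts, with
repetitions allowed, whose lengths satisfy $1+d_1+\dots+d_r=ne$ for an integer
$e$. Let $c_b$ be the number of cuts in the list for which $b$ is an upper
layer, diminished by $e$ if $b$ is a layer at $\infty$. Then $c_b$ is constant
on orbits, and
\begin{equation}\label{eq:c}
\sum_bc_bm_b=-1 .
\end{equation}

A \emph{chain} from $\E$ over $z$ is a modification at $z$, followed by
modifications at the $r$ cuts of the list. Twisting the last bundle by
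$\mathcal O(e\infty)$ gives the \emph{end} $\E^\sharp$ of the chain. It has the
degree of $\E$, and $\gr_b\E^\sharp=\gr_b\E$. So an isomorphism
$\varphi:\E^\sharp\to\E$ induces automorphisms $g_b$ of the $\gr_b\E$. Put
$\theta(\varphi)=\prod_b(\det g_b)^{a_b}$, and call $\varphi$
\emph{normalized} if $\prod_b(\det g_b)^{c_b}=1$. By \eqref{eq:c}, each
isomorphism has exactly one normalized scalar multiple.

Let $\R$ be the relevant bundle of degree $0$ over a perfect field $\kappa$.
The chains from $\R$ are parametrized by a tower of affine bundles over a
$\PP^{n-1}$-bundle over $U$. Let $\pi:Y\to U$ be the locally closed subvariety
where $\R^\sharp\simeq\R$. The normalized isomorphisms form a torsor over $Y$
under the unipotent part of $\Aut(\R)$. The function $\theta(\varphi)$ is
invariant under this group, so it descends to a unit $f$ on $Y$.

\begin{definition}\label{def:sum}
The \emph{Euler variety} is the cover $y^N=f$ of $Y$. Let $\q$ be a good prime
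of a number field containing $kF$, with residue field $\F_q$. Let $\chi_\q$ be
the character with $\chi_\q(x)\equiv x^{(q-1)/N}\bmod\q$. For $\xi\in U(\F_q)$
we construct $Y$ over $\kappa=\F_q$ and put
\[
H_\q(\rho\,|\,\xi)=\sum_{y\in Y_\xi(\F_q)}\chi_\q(f(y)).
\]
\end{definition}

The ordering and the list of cuts are omitted from the notation. For $n=2$ and
$|S|=3$, the bundle $\R$ is $\mathcal O^2$ with three distinct lines. The first
step of a chain is then the choice of a point of $\PP^1$, which plays the role
of the variable in Euler's integral.

\section{The trace of Frobenius}\label{sec:trace}

Fix a prime $\ell$ and an isomorphism $\Qb_\ell\simeq\CC$. Let $R\subset kF$ be
the ring of elements integral at all good primes not dividing $\ell$. By
\cite[Theorem 5.5.4]{Ka} there is a lisse $\Qb_\ell$-sheaf $\V$ on $U_R$ with
monodromy $\rho$. On every geometric fibre it is irreducible and tame, with
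local monodromies $T_s$.

We normalize $\V$. For $b=(s,\lambda,r)$, let $D_b$ be the determinant of
$\ker(T_s-\lambda)^r/\ker(T_s-\lambda)^{r-1}$ in the fibre of $\V$ at the
tangential base point $-t_s$. By Abhyankar's lemma it is a character of
$\pi_1(\operatorname{Spec}R)$, compatible with reduction. Twisting $\V$ by a
character $\eta$ of that group multiplies $D_b$ by $\eta^{m_b}$. So by
\eqref{eq:c} we may assume that
\begin{equation}\label{eq:norm}
\prod_bD_b^{c_b}=1 .
\end{equation}

\begin{theorem}\label{thm:trace}
There is an integer $\gamma$ such that
$H_\q(\rho\,|\,\xi)=q^\gamma\Tr(\Frob_\xi\,|\,\V)$ for all $\q\nmid\ell$ and
$\xi$ as in Definition~\ref{def:sum}.
\end{theorem}

\begin{proof}
Write $\chi=\chi_\q$. By Lafforgue's theorem
\cite[Th\'eor\`eme VI.9, Corollaire VII.5]{La}, there is a cuspidal automorphic
representation $\Pi$ of $\GL_n$ over $\F_q(t)$ such that, at every place $v$,
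the representation $\Pi_v\otimes|\det|^{(1-n)/2}$ corresponds to the Frobenius
semisimplification of $\V$ at $v$. Uniformizers correspond to geometric
Frobenius elements. With this convention $t_s$ fixes $(-t_s)^{1/N}$, and a unit
$u$ multiplies it by $\chi(u)$.

\emph{Local vectors.} Let $s\in S$, and let $l_i$ be the sizes of the Jordan
blocks of $T_s$. As $N\mid q-1$, the parameter at $s$ is a sum of special
representations of dimensions $l_i$, twisted by tame characters. Since $\Pi_s$
is generic, it is induced from twisted Steinberg representations
$\mathrm{St}_{l_i}(\mu_i)$ \cite[Theorem 9.7]{Ze}. Here $\mu_i=\chi^a$ on units
if the $i$-th block has eigenvalue $\zeta^a$.

Let $P$ be the parahoric subgroup fixing the standard flag modulo $t_s$.
Consider the vectors of $\Pi_s$ on which $P$ acts by
$\prod_b\chi(\det g_b)^{a_b}$. By \cite[Proposition 6.7]{MP} they map
isomorphically onto the analogous vectors in the Jacquet module for the lower
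triangular parabolic with Levi subgroup $\prod_b\GL_{m_b}$. By the geometric
lemma and \cite[\S9]{Ze}, this module has a filtration indexed by the matrices
$(x_{ib})$ of non-negative integers with row sums $l_i$ and column sums $m_b$.
In the graded piece of $(x_{ib})$, the factor for $\GL_{m_b}$ is induced from
unramified twists of the $\mathrm{St}_{x_{ib}}(\mu_i)$. This piece contains one
of our vectors if and only if all $x_{ib}\le1$, and $x_{ib}=0$ whenever $i$ and
$b$ have different eigenvalues. It then contains exactly one line of them.

For each eigenvalue, the $l_i$ and the $m_b$ form conjugate partitions. So
exactly one matrix qualifies: $x_{i,(s,\lambda,r)}=1$ when the $i$-th block has
eigenvalue $\lambda$ and $l_i\ge r$. Our vectors therefore form a line.

\emph{Local eigenvalues.} The sum over the modifications at a cut of length $d$
is the Hecke operator of $\mu=\mathrm{diag}(1_{n-d},t_s1_d)$. On the Jacquet
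module it acts as $q^{d(n-d)}\mu$, and on the normalized one as
$q^{d(n-d)/2}\mu$. On the piece found above, $\mu$ acts by a product of $d$
factors, one for each $(i,b)$ with $b$ upper and $x_{ib}=1$. Each factor is
$q^{(1-n)/2}$ times an eigenvalue of Frobenius on the $i$-th special
representation. Likewise $D_b(\Frob_\q)$ is a product of one eigenvalue for
each $i$ with $x_{ib}=1$. Two eigenvalues on the same special representation
differ by an integral power of $q$. Hence the operator acts on our line by
\begin{equation}\label{eq:U}
q^{j}\prod_{b\text{ upper}}D_b(\Frob_\q),
\end{equation}
where the integer $j$ depends only on the Jordan form, the ordering and the cut.

\emph{The automorphic form.} Our lines and the spherical vectors outside $S$
give a non-zero function $\Psi(\E,\tau)$ of a parabolic bundle $\E$ over $\F_q$
and a basis $\tau$ of $\Theta(\E)$. It satisfies
$\Psi(\E,u\tau)=\chi(u)\Psi(\E,\tau)$.

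Suppose that $\E$ is not relevant. Then it has an indecomposable summand which
splits over $\overline\F_q$ into $h$ conjugate summands of a type $m'$ with
$a(m')\not\equiv0$. The group $\F_{q^h}^\times$ acts on this summand with
$\theta=\mathrm{Norm}^{a(m')}$. So $\chi\circ\theta\ne1$, and $\Psi$ vanishes
at $\E$. On the other hand, the eigenvalues \eqref{eq:U} are non-zero, the
twist $\E\mapsto\E(-s)$ is invertible, and the lengths of the cuts generate
$\Z/n$. Hence $\Psi$ is non-zero in every degree, and $\Psi(\R,\tau)\ne0$.

The sum over the modifications at $\xi$ has eigenvalue
$\Tr(\Frob_\xi\,|\,\V)$. By \eqref{eq:U} and \eqref{eq:norm},
\[
\sum_{\text{chains over }\xi}\Psi(\R^\sharp,\tau)
=q^\gamma\Tr(\Frob_\xi\,|\,\V)\,\Psi(\R,\tau),
\]
with $\gamma$ independent of $\q$ and $\xi$. Only the chains $y\in Y_\xi(\F_q)$
contribute, and each contributes $\chi(f(y))\Psi(\R,\tau)$.
\end{proof}

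\section{The motive of the Euler variety}\label{sec:motive}

We work with constructible Beilinson motives with coefficients in a number
field, with their six operations and $\ell$-adic realizations \cite{CD1,CD2}.
Such a motive is zero if all its geometric stalks are zero, and morphisms
satisfy Galois descent. We use the Chow weight structure \cite{Bo,He}:
\begin{itemize}
\item $g^*$ and $g_!$ preserve weights $\le w$, while $g^!$ and $g_*$ preserve
weights $\ge w$. Smooth pull-backs, proper direct images and the twists
$(i)[2i]$ preserve purity and weight.
\item Every map from an object of weights $<w$ to one of weights $\ge w$ is
zero.
\item The objects of weight $0$ are the summands of sums of objects
$g_*\one(i)[2i]$, with $g$ proper with regular source. Over a field they are
the Chow motives.
\end{itemize}
On algebraic stacks we only take direct images under representable maps. These
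are computed on smooth charts \cite[\S2]{RS}, and purity means purity on
charts. An integral sign denotes a direct image with compact supports.

For a unit $u$ on an $F$-scheme, let $\K(u)$ be the rank one summand of the
motive of the cover $y^N=u$ on which Frobenius acts by $\chi_\q(u)$. Construct
$Y$ over $kF$ and put
\[
E=\pi_!\K(f).
\]
This is a motive over $U_{kF}$ with coefficients in $F$.

\begin{theorem}\label{thm:pure}
The motive $E$ and all its fibres are pure, of one and the same weight.
\end{theorem}

We start with some preliminary results.

\begin{lemma}\label{lem:vanish}
Let $Q$ be a motive over a field containing $F$, and let
$r\not\equiv0\bmod N$. If $Q\boxtimes\one\simeq Q\boxtimes\K(u^r)$ on $\Gm$,
then $Q=0$.
\end{lemma}

\begin{proof}
Integrate over $\Gm$. The left side gives $Q[-1]\oplus Q(-1)[-2]$. The right
side gives $0$, because $u\mapsto u^N$ induces an isomorphism on the motive of
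$\Gm$.
\end{proof}

Let $B$ be $U_{kF}$ or one of its points; all stacks below are taken over $B$.
Let $\B$ be the stack of parabolic bundles of some type, ordering and degree. A
\emph{twisted motive} on $\B$ is a motive $P$ on the gerbe of $N$-th roots of
$\Theta$ on which $\mu_N$ acts by the tautological character. A family $\E$
with a basis $\tau$ of $\Theta(\E)$ then gives a motive $P(\E,\tau)$ on its
base. We fix the sign of the character so that
\begin{equation}\label{eq:twisted}
P(\E,u\tau)\simeq\K(u)\otimes P(\E,\tau).
\end{equation}

\begin{lemma}\label{lem:clean}
A twisted motive vanishes at every bundle that is not relevant. Moreover, for
type $m$ and degree $0$, and for a basis $\tau_0$ of $\Theta(\R)$:
\begin{enumerate}[\rm(1)]
\item there is a pure twisted motive $\A$ with $\A(\R,\tau_0)=\one$;
\item if $P$ is a pure twisted motive, then $P(\R,\tau_0)$ is pure of the same
weight.
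\end{enumerate}
\end{lemma}

\begin{proof}
The cocharacter \eqref{eq:cochar} gives $(\E,\tau)\simeq(\E,u^r\tau)$ over
$\Gm$. The first claim follows from \eqref{eq:twisted} and
Lemma~\ref{lem:vanish}.

By Proposition~\ref{prop:relevant}, the relevant bundles form a smooth locally
closed substack $j:\B^0\to\B$, the classifying stack of $\Aut(\R)$. By
\eqref{eq:rigid}, $\theta$ is the $N$-th power of a character of $\Aut(\R)$. So
the gerbe is trivial on $\B^0$, and it carries a twisted Artin motive $\A^0$
with $\A^0(\R,\tau_0)=\one$. The cone of $j_!\A^0\to j_*\A^0$ is twisted and
vanishes on $\B^0$, so it is zero. Hence $\A=j_!\A^0$ is pure.

Similarly, $P$ is supported on $\B^0$, so $j^*P=j^!P$, and this motive is pure.
The map from $B$ to the gerbe over $\B^0$ defined by $(\R,\tau_0)$ is smooth,
which proves (2).
\end{proof}

Let $b,b'$ be adjacent layers at $s$, with $b$ the lower one. Let $V$ be the
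subquotient of $\E_s$ that they span, and $W=\gr_b\E\subset V$. Replacing $W$
by a complement $W'$ gives a parabolic bundle with the same graded pieces, for
the ordering in which $b$ and $b'$ are exchanged. The \emph{exchange} of a
twisted motive $P$ is
\[
(IP)(W')=\int_{W\,:\,V=W\oplus W'}P(W).
\]

\begin{lemma}\label{lem:exchange}
If $P$ is a pure twisted motive for the type $m$, then $IP$ is pure. The change
of weight depends only on $b$ and $b'$.
\end{lemma}

\begin{proof}
Suppose that $a_b\ne a_{b'}$. Let $j$ be the inclusion of the transversal pairs
in the stack of all pairs $(W,W')$. Both projections from the latter stack are
Grassmann bundles. So it suffices to show that $j_!$ and $j_*$ agree on the
pull-back of $P$.

Take a chart $X$ of the source on which $\Theta$, $W$ and $V/W$ are trivial,
and pass to the smooth cover given by a basis of $W'$. The matrix $x$ of
$W'\to V/W$ defines a smooth map to $X\times\mathrm{Mat}_{m_{b'}}$, and the
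transversal pairs are given by $\det x\ne0$. There the evident bases of the two
lines $\Theta$ differ by $\pm(\det x)^r$, with $r=a_{b'}-a_b$. So we must show
that the direct image $Q$ of $P|_X\boxtimes\K(\det^r)$ from
$X\times\GL_{m_{b'}}$ vanishes at singular matrices. By smooth base change, the
pull-back of $Q$ under left multiplication by $g\in\GL_{m_{b'}}$ is
$\K((\det g)^r)\boxtimes Q$. A singular matrix is fixed by a cocharacter of
determinant $u$, so Lemma~\ref{lem:vanish} applies.

Suppose that $a_b=a_{b'}$, so that $\Theta$ does not depend on $W$. Put
$d=\dim W$. Dualizing $V$ if necessary, we may assume $d\le\dim W'$. For
$0\le i\le d$ put
\[
I_i(W')=\int_{\dim W\cap W'=i}P(W).
\]
Then $I_0=IP$. The motive $I_d$ is pure, because the correspondence
$W\subset W'$ is smooth and proper over both sides.

For $W_1\subset V$ of dimension $d-1$, the integral $\int_{W\supset W_1}P(W)$
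defines a twisted motive on a stack without relevant points
(Proposition~\ref{prop:relevant}(2)). So it vanishes. Hence, for $0\le i<d$,
the integral of $P(W)$ over the pairs $W_1\subset W$ with $\dim W_1\cap W'=i$
is zero. On the open part where $\dim W\cap W'=i$, the spaces $W_1$ form a
$\PP^{d-i-1}$-bundle. On the closed part where $\dim W\cap W'=i+1$, they form
an affine bundle over a $\PP^i$-bundle. The localization triangle and the
projective bundle formula show that $I_i$ is a summand of a sum of objects
$I_{i+1}(h)[2h-1]$. By descending induction, $I_0$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
For a twisted motive $P$ put
$(\mathbf TP)(\E,\tau)=\int_{\text{chains}}P(\E^\sharp,\tau)$. By base change
and \eqref{eq:twisted}, $(\mathbf T\A)(\R,\tau_0)=E|_B$. By
Lemma~\ref{lem:clean}, it suffices to show that each step of $\mathbf T$
preserves purity, with a change of weight independent of $B$.

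The modifications at $z$ form a correspondence whose two projections are
projective bundles. The twist by $\mathcal O(e\infty)$ is an isomorphism of
stacks. At a cut, \eqref{eq:split} gives $\E'_s$ a canonical flag, in which the
upper layers come first. Passing from $\E$ to $\E'$ with this flag is an
isomorphism of stacks. Now move the former lower layers back past the others,
one adjacent exchange at a time. The final flag corresponds to a splitting of
\eqref{eq:split}. Conversely the splitting determines all intermediate flags:
their members are sums of a member of the flag of $W$ and a member of the flag
of $\E_s/W$. So the step at a cut is composed of an isomorphism and of
exchanges, and Lemma~\ref{lem:exchange} applies.
\end{proof}

\begin{corollary}\label{cor:real}
The $\ell$-adic realization of $E$ is the lisse sheaf $\V(-\gamma)$, placed in
a single degree.
\end{corollary}

\begin{proof}
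The bundle $\R$ stays absolutely indecomposable modulo almost every prime. At
such primes $(Y,f)$ reduces to the pair used in Definition~\ref{def:sum}. Let
$\xi$ be a point of $U_{kF}$, closed or generic. By the trace formula,
Theorem~\ref{thm:trace} and Chebotarev's theorem,
\[
\sum_i(-1)^i[H^i(E_\xi)]=[\V_\xi(-\gamma)]
\]
as virtual Galois representations. Since $E_\xi$ is a shift of a Chow motive,
the $H^i(E_\xi)$ are pure of distinct weights by the Weil conjectures. So there
is no cancellation, and their total dimension is $n$. At the generic point $\V$
is irreducible. Hence only one $H^i$ is non-zero there, and it is
$\V(-\gamma)$.

Since $E$ is pure on $U$, the decomposition theorem applies. Geometrically, the
realization is a sum of shifted middle extensions and punctual sheaves. The
middle extension is $\V$, and the dimension of the stalks leaves no room for
punctual sheaves. So the realization is lisse, and it is determined by its
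generic fibre.
\end{proof}

\section{Descent to admissible fields}\label{sec:descent}

The group $\Gal(F/K')$ permutes the layers of an orbit, but this permutation
does not act on flags. It does act on the flags fixed by a regular semisimple
matrix. Following Lusztig's construction of Springer representations \cite{Lu},
we extend the action from there.

Let $G=\prod_o\GL_{n_o}$. Let $p:\widetilde G\to G$ classify elements $(g_o)$
together with a $g_o$-stable flag of type $(m_b)_{b\in o}$ for each orbit $o$.
The induced maps $g_b$ on the graded pieces give a unit
$\theta=\prod(\det g_b)^{a_b}$ on $\widetilde G$.

\begin{lemma}\label{lem:springer}
The motive $p_*\K(\theta)$ has a model $\mathcal C$ over $G_{K'}$ with
coefficients in $K'$.
\end{lemma}

\begin{proof}
Let $\widehat G$ be the \'etale cover of $\widetilde G$ with equations
$y_b^N=\det g_b$, and let $\hat p:\widehat G\to G$ be the projection. The
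variety $\widehat G$ is smooth over $\Q$ and $\hat p$ is proper. So
\[
\End(\hat p_*\one)=\mathrm{CH}_{\dim G}(\widehat G\times_G\widehat G)_\Q,
\]
and likewise over any open subset of $G$. Stratify the fibre product by the
relative position of the two flags. Each stratum is finite \'etale over
$G\times^{P\cap P'}(P\cap P')$, for two parabolic subgroups $P,P'$. The group
$P\cap P'$ is connected and contains a maximal torus. Hence the stratum has
pure dimension $\dim G$, and its regular semisimple part is dense. Restriction
to the regular semisimple locus therefore does not change $\End(\hat p_*\one)$.

Over that locus, a stable flag is a distribution of the eigenvalues of $g_o$
among the layers of $o$. These layers have equal multiplicities. So the group
$\mathfrak S=\prod_o\mathrm{Sym}(o)$ acts there by relabelling the layers and
the $y_b$. It follows that $\mathfrak S$ acts on $\hat p_*\one$, over $\Q$.

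Over $F$, this action normalizes that of the covering group $\prod_b\mu_N$. Let
$\epsilon_a$ be the projector of the character $a=(a_b)$, with image
$p_*\K(\theta)$. The characters $wa$, $w\in\mathfrak S$, are distinct, because
the layers of an orbit have distinct eigenvalues. Therefore
\[
\epsilon=\Big(\sum_{w\in\mathfrak S}\epsilon_{wa}\Big)
\Big(\frac1{|\mathfrak S|}\sum_{w\in\mathfrak S}w\Big)
\]
is a projector whose image is isomorphic to that of $\epsilon_a$. An element
$j\in\Gal(F/K')\subseteq(\Z/N)^\times$, acting on the base or on the
coefficients, replaces $a$ by $j^{\pm1}a\in\mathfrak Sa$. So it fixes
$\epsilon$, and $\epsilon$ descends.
\end{proof}

\begin{theorem}\label{thm:descent}
The motive $E$ has a model over $U_{kK'}$ with coefficients in $K'$.
\end{theorem}

\begin{proof}
The bundle $\R$ is defined over $k$; let $|\R|$ be its underlying vector
bundle. A \emph{coarse} flag is one with a single graded piece $\gr_o$, of
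dimension $n_o$, for each orbit $o$. Our cuts divide no orbit, and $c_b$ is
constant on orbits. So chains and normalized isomorphisms make sense for coarse
flags. Let $\Phi\to U$ be the $k$-scheme that classifies
\begin{itemize}
\item coarse flags on $|\R|$, with a basis of each $\gr_o$;
\item a chain from the resulting bundle $\E$, and a normalized isomorphism
$\varphi:\E^\sharp\to\E$.
\end{itemize}
The action of $\varphi$ on the $\gr_o$ defines a map $g:\Phi\to G$. Put
$\mathcal N=\int_{\Phi/U}g^*\mathcal C$. This is a motive over $U_{kK'}$ with
coefficients in $K'$. Write $\mathcal N_F$ for its extension to the base $kF$
and the coefficients $F$.

The scheme $\widetilde\Phi=\Phi\times_G\widetilde G$ classifies the same data,
with the coarse flags refined to flags of type $m$ that $\varphi$ respects. So
$\mathcal N_F=\int_{\widetilde\Phi/U}\K(\theta(\varphi))$.

Fix geometric flags, bases and a chain. The possible $\varphi$, if there are
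any, form a torsor under the normalized automorphisms of $\E$. Suppose that
$\E$ is not relevant. Multiplying \eqref{eq:cochar} by a scalar cocharacter
makes it normalized, and by \eqref{eq:rigid} this does not change $r$ modulo
$N$. Translation by this cocharacter and Lemma~\ref{lem:vanish} show that the
integral over $\varphi$ vanishes. So only the part
$\widetilde\Phi^0\subset\widetilde\Phi$ where $\E\simeq\R$ contributes.

The group $\Gamma=(\Aut|\R|\times G)/\Gm$ acts on $\widetilde\Phi$ and
preserves $\theta(\varphi)$. It acts transitively on the flags and bases with
$\E\simeq\R$, with unipotent stabilizer $\Aut(\R)/\Gm$. Let $Z$ be the fibre of
$\widetilde\Phi$ over $\R$ with a fixed choice of bases. Then both
$\Gamma\times Z\to\widetilde\Phi^0$ and $Z\to Y$ are torsors under unipotent
groups. Hence, up to a twist $(i)[2i]$,
\[
\mathcal N_F\simeq E\otimes\int_\Gamma\one .
\]
The group $\Gamma$ is connected with split reductive quotient. Its motive is
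therefore a tensor product of objects $\one\oplus\one(d)[2d-1]$ \cite{Bi}. So
$\int_\Gamma\one$ is the sum of one Tate motive of weight $0$ and of Tate
motives of negative weight. After twisting $\mathcal N$ we obtain
\[
\mathcal N_F\simeq E\oplus E',
\]
where $E$ is pure of some weight $w$ by Theorem~\ref{thm:pure}, and $E'$ has
weights $<w$.

Let $\epsilon$ be the projector onto $E$. The group
$\Gal(kF/kK')\times\Gal(F/K')$ acts on $\End(\mathcal N_F)$, with invariants
$\End(\mathcal N)$. For two conjugates $\epsilon_1,\epsilon_2$ of $\epsilon$,
the map $\epsilon_1(1-\epsilon_2)$ factors through a map from an object of
weights $<w$ to one of weight $w$. So it vanishes, i.e.
$\epsilon_1\epsilon_2=\epsilon_1$. The average of the conjugates is thus a
projector with the same kernel as $\epsilon$. It lies in $\End(\mathcal N)$,
and its image is the required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
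Let $M$ be this model, shifted to weight $0$. A fibre $M_\xi$ is a summand of
the restriction of scalars of its extension to $F$. So it is a Chow motive, by
Theorem~\ref{thm:pure}. Corollary~\ref{cor:real} gives (i), and with
Theorem~\ref{thm:trace} it gives (iv). It also gives (iii), because $\V$ is
lisse on $U_R$ and $LF/L$ is unramified at $\q$.

For (v), restrict $\V$ to the complement of $t_s=0$ in the strict henselization
of $\PP^1_R$ at the reduction of $s$. By Abhyankar's lemma, the covers of this
scheme are given by roots of $t_s$ of order prime to $\q$. A generator of its
fundamental group acts on $\V$ by $T_s$. The point $\xi$ maps inertia at $\q$
to this group by $\nu$ times the tame character, which proves (v).

For (ii), the traces at almost all primes lie in $K$ by the Lefschetz formula
for the algebraic projector of $M_\xi$. For each proper subfield
$K_1\subset K$, choose a prime $\lambda$ of $K$ with
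$K_{1,\lambda}\ne K_\lambda$. For $\xi$ outside a thin set, the
$\lambda$-adic Galois image of $M_\xi$ equals the image of $\pi_1(U_L)$
\cite[\S10.6]{Se1}. It then contains the image of $\rho$, whose traces generate
$K$. By Chebotarev's theorem, infinitely many Frobenius traces lie outside
$K_{1,\lambda}$, and hence outside $K_1$.
\end{proof}

\begin{remark}
In the hypergeometric case one passes to the normalization of \cite{GPV} as
follows. Their finite hypergeometric sum is the trace function of a middle
extension sheaf on $\Gm$ \cite[\S8.4]{Ka2}, scaled so that its values on
$\F_q^\times$ add up to $-1$. Take $\rho$ with the local monodromy of this
sheaf, and $K'=K$. Let $M_\lambda$ be the $\lambda$-adic sheaf of $M$ and
$j:U\to\Gm$ the inclusion. Then $\eta=H^1_c(\mathbb G_{m,\Qb},j_*M_\lambda)$ is
a character of $\Gal(\Qb/K)$ with values in $K_\lambda^\times$. By rigidity and
the trace formula, $M_\lambda\otimes\eta^{-1}$ has exactly the traces of
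\cite{GPV}. So their Galois representations extend to $K$ with coefficients in
$K_\lambda$, for all generic parameters.
\end{remark}

\section{Arbitrary fields of definition}\label{sec:fields}

In this section motives have coefficients in $\Qb\subset\CC$. Over $\Qb$ we use
perverse Nori motives, which have the six operations and a faithful exact
realization \cite{IM,Te}. Simple objects are pure, and pure Nori motives over a
field are Andr\'e's motives \cite[Theorem 6.4.1]{Ar}. So the generic fibre of a
simple motivic local system on $U$ is an Andr\'e motive over $\Qb(z)$.

A \emph{CM motive} will mean a rank one motive over $\Qb$ in the tensor
category generated by abelian varieties with complex multiplication. Tate and
Jacobi motives are examples. Write $M\sim M'$ if $M'\simeq M\otimes C$ for a CM
motive $C$.

\subsection{Uniqueness of the motives given by Katz's algorithm}
\emph{Kummer motives} are those of the form $\K(u)$. Let $\K_\lambda$ be the
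one on $\Gm$ with monodromy $\lambda$. Let $c=(\lambda_s)\in\mu_N^S$ have
product $\lambda\ne1$, and let $\eta_c$ be the Kummer motive on $U$ with
monodromy $\lambda_s^{-1}$ at each finite $s$. For a motivic local system $M$
on $U$ with irreducible monodromy, let $P$ be the middle extension of
$M\otimes\eta_c$ to $\mathbb A^1$. Put
\[
\MC_cM=(P*\K_\lambda)|_U,
\]
where $*$ is middle convolution. The fibre at $z$ is the intersection
cohomology $IH^1$ of $\PP^1$ with coefficients in $M$, twisted by a Kummer
motive with monodromy $\lambda$ at $z$ and $\lambda_s^{-1}$ at every $s\in S$.
So $\MC_c$ does not depend on the coordinate, up to a Kummer twist. If $M$ has
rank $n$ and local monodromies $T_s$, then $\MC_cM$ has rank $n+\delta(c)$,
where
\[
\delta(c)=(|S|-2)n-\sum_s\dim\ker(T_s-\lambda_s).
\]

By \cite[Chapters 5 and 6]{Ka}, middle convolution preserves rigidity and the
class of irreducible middle extensions with at least two finite singularities.
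The object $P$ is in this class whenever $M$ or $\MC_cM$ has rank at least $2$.
For such $P$ we have
\begin{equation}\label{eq:assoc}
(P*\K_\lambda)*\K_\mu\sim P*\K_{\lambda\mu},\qquad\text{where }P*\K_1:=P .
\end{equation}
Indeed, convolution with compact supports is associative, and the middle
convolution is its only composition factor with non-constant realization. The
substitution $x=zt$ shows that $\K_\lambda*_!\K_\mu$ is a Jacobi motive times
$\K_{\lambda\mu}$ if $\lambda\mu\ne1$. If $\lambda\mu=1$, it is a Tate motive
supported at $0$, up to a constant object. From \eqref{eq:assoc} we obtain:
\begin{enumerate}[(a)]
\item If $M$ or $\MC_cM$ has rank at least $2$, then $\MC_c$ is inverted, up to
$\sim$, by another convolution followed by a Kummer twist.
\item Suppose that $M$ has rank at least $2$ and that $c,c'$ differ in exactly
one coordinate. Then $\MC_{c'}M\sim\eta\otimes\MC_{c''}\MC_cM$, where $c''$ and
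the Kummer motive $\eta$ depend only on $c,c'$. To see this, move that
coordinate to $\infty$.
\end{enumerate}

A \emph{Katz motive} is a non-zero object obtained from $\one$ by a sequence of
convolutions $\MC_c$, Kummer twists and CM twists.

\begin{proposition}\label{prop:katz}
The representation $\rho$ is the monodromy of a Katz motive. Two Katz motives
$M,M'$ with the same monodromy satisfy $M\sim M'$.
\end{proposition}

\begin{proof}
Let $\varrho$ run over the irreducible rigid systems on $U$ with eigenvalues in
$\mu_N$. It suffices to construct Katz motives $M_\varrho$ with monodromy
$\varrho$, with $M_1=\one$, such that
\begin{equation}\label{eq:family}
M_\varrho\otimes\eta\sim M_{\varrho\otimes\eta},\qquad
\MC_cM_\varrho\sim M_{\MC_c\varrho}
\end{equation}
for all Kummer motives $\eta$ and all non-zero convolutions. We argue by
induction on the largest rank that occurs.

In rank one take the Kummer motives. If a convolution of one of them has rank
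one, the twisted motive is ramified at exactly three points. Its $IH^1$ is then
a Jacobi motive times a Kummer motive in $z$, as required.

Let $\varrho$ have rank $n\ge2$. Call $c\in\mu_N^S$ \emph{descending} if
$\delta(c)<0$. Its product is then not $1$: otherwise the middle extension of
$\varrho\otimes\eta_c$ to $\PP^1$ would have Euler characteristic
$-\delta(c)>0$, contrary to irreducibility. Let $c_0$ maximize each
$\dim\ker(T_s-\lambda_s)$. By \eqref{eq:rigid}, $c_0$ is descending. Replacing
a coordinate of $c$ by that of $c_0$ does not increase $\delta$. So any two
descending vectors are joined by descending vectors, changing one coordinate at
a time.

For descending $c$, (a) gives a Katz motive $M^c$ with monodromy $\varrho$ and
$\MC_cM^c\sim M_{\MC_c\varrho}$, unique up to $\sim$. If $c'$ is descending and
differs from $c$ in one coordinate, then (b) and the induction hypothesis give
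\[
\MC_{c'}M^c\sim\eta\otimes\MC_{c''}M_{\MC_c\varrho}\sim M_{\MC_{c'}\varrho}.
\]
So $M^c\sim M^{c'}$, and we may put $M_\varrho=M^c$. This proves
\eqref{eq:family} for the convolutions that lower the rank. It follows for
Kummer twists, which only translate $c$. By (a) it also follows for the
convolutions that raise the rank to $n$.

Finally let $\delta(c)=0$. Since $\delta(c_0)<0$, some descending $c'$ differs
from $c$ in one coordinate. By (b),
$\eta\otimes\MC_{c''}(\MC_cM_\varrho)\sim M_{\MC_{c'}\varrho}$. So $c''$ is
descending for $\MC_c\varrho$, and $\MC_cM_\varrho$ has the property that
defines $M_{\MC_c\varrho}$.
\end{proof}

\subsection{Hodge numbers}
Let $M$ be an Andr\'e motive over $\Qb(z)$ with monodromy $\rho$ and weight
$w$. For $\tau\in\Gal(\Qb/\Q)$, extending the coefficients to $\CC$ through
$\tau$ gives a complex variation of Hodge structure on $\rho^\tau$. Let
$p_M(\tau)$ and $p_M(\tau)+\omega(\tau)$ be its smallest and largest Hodge
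indices. A polarized variation on an irreducible local system is unique up to
renumbering \cite[1.13]{De}. So $\omega(\tau)$ depends only on $\rho$ and
$\tau|_K$. If $\iota$ denotes complex conjugation, then
\begin{equation}\label{eq:hodge}
p_M(\tau)+p_M(\iota\tau)+\omega(\tau)=w,\qquad
p_{\sigma M}(\sigma\tau)=p_M(\tau).
\end{equation}
Here $\sigma M$ is the base change of $M$ by $\sigma\in\Gal(\Qb/k)$. The second
relation holds because the Hodge filtration is defined on algebraic de Rham
cohomology.

Let $\mathcal G$ be the Galois group over $\Q$ of the union of all CM fields;
$\iota$ is central in it. By polarizability, the centre of the endomorphism
algebra of a simple motive with rational coefficients is totally real or CM.
Hence $p_M$ is a locally constant function on $\mathcal G$. Hodge classes on
abelian varieties are motivated \cite[Th\'eor\`eme 0.6.2]{An}. So
$C\mapsto p_C$ identifies the group of CM motives with the character group of
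the Serre group. The latter consists of the locally constant
$p:\mathcal G\to\Z$ with $p(\tau)+p(\iota\tau)$ constant.

\begin{lemma}\label{lem:sign}
Suppose that $K$ is totally real. Then $\omega$ is constant modulo $2$ if and
only if the conjugates of $\rho$ are all real or all quaternionic.
\end{lemma}

\begin{proof}
Let $J$ be an antilinear automorphism of $\rho^\tau$ with $J^2=\pm1$; the sign
is $+$ exactly when $\rho^\tau$ is real. Let $h$ be a flat Hermitian
polarization. It is definite on the Hodge pieces, with alternating signs. By
uniqueness of the variation, $J$ reverses the order of the pieces. With Schur's
lemma this gives $h(Jx,Jy)=(-1)^{\omega(\tau)}\overline{h(x,y)}$. So the
invariant bilinear form $h(x,Jy)$ has sign $(-1)^{\omega(\tau)}J^2$. The sign
of an invariant bilinear form is the same for all conjugates of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
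Base change by $\sigma\in\Gal(\Qb/k)$ acts on the tame inertia group at each
$s\in S$ through the cyclotomic character. So it preserves the local monodromy
of $\rho$ if and only if it fixes $K$. By rigidity it then preserves $\rho$.
Thus $K\subseteq L$ is necessary, and we assume it from now on.

Let $\mathcal G_L$ be the image of $\Gal(\Qb/L)$ in $\mathcal G$. Consider the
condition
\begin{equation}\label{eq:star}
\text{there is }p:\mathcal G_L\backslash\mathcal G\to\Z\text{ such that }
p(\tau)+p(\iota\tau)+\omega(\tau)\text{ is constant.}
\end{equation}
If $L$ contains a CM field, then $\iota\notin\mathcal G_L$, so $\iota$ acts
freely on $\mathcal G_L\backslash\mathcal G$. As
$\omega(\iota\tau)=\omega(\tau)$, we can take $p=0$ on one point of each orbit
and $p=-\omega$ on the other. If $L$ contains no CM field, then
$\iota\in\mathcal G_L$ and $K$ is totally real. In that case \eqref{eq:star}
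says that $\omega$ is constant modulo $2$. By Lemma~\ref{lem:sign},
\eqref{eq:star} is therefore equivalent to ``(1) or (2)''.

If a motive $M$ over $L(z)$ exists, then $p=p_M$ satisfies \eqref{eq:star}, by
\eqref{eq:hodge}.

Conversely, let $p$ satisfy \eqref{eq:star}, and let $M$ be a Katz motive with
monodromy $\rho$. By \eqref{eq:hodge}, $p-p_M$ is the function of a CM motive.
After a twist we may thus assume $p_M=p$. For $\sigma\in\Gal(\Qb/L)$, the
conjugate $\sigma M$ is a Katz motive with monodromy $\rho$. By
Proposition~\ref{prop:katz}, $\sigma M\simeq M\otimes C$ for a CM motive $C$.
By \eqref{eq:hodge} we have $p_C=0$. So $C$ is trivial and $\sigma M\simeq M$.

The generic fibre of $M$ and these isomorphisms are defined over $L'(z)$, for
some finite Galois extension $L'/L$. Since $\End(M)=\Qb$, the obstruction to
rescaling them into a descent datum lies in $H^2(\Gal(L'/L),\Qb^\times)$, with
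trivial action. By Tate's theorem \cite[\S6]{Se2},
$H^2(\Gal(\Qb/L),\Q/\Z)=0$. As $\Qb^\times$ modulo torsion is uniquely
divisible, the obstruction vanishes after enlarging $L'$. The descent datum
cuts out a summand of the restriction of scalars of $M$ from $L'(z)$ to $L(z)$.
This summand is the required motive.
\end{proof}

\section{Congruences}\label{sec:cong}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $K'=F$, and use the same ordering and the same cuts for $\rho$ and
$\rho'$. The bundle $\R$ is the indecomposable bundle of type $m$ and degree
$0$, so it does not depend on the eigenvalues. Neither do $Y$ and the functions
$\det g_b$ on it. The two sums of Definition~\ref{def:sum} thus run over the
same set. Corresponding terms differ by the factor
$\prod_b\chi_\q(\det g_b)^{a_b-a'_b}$. By hypothesis this is a root of unity of
$p$-power order, so it is congruent to $1$ modulo every prime above $p$.
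\end{proof}

\end{document}
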